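# Minimum-Norm k-Clustering: Factor 7 in Polynomial Time, Factor 3 in Quasi-Polynomial Time

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We are given clients $C$ with $|C|=n$, facilities $F$, a metric $d$ on $C\cup F$, an integer $k\ge1$, and an evaluation oracle for a monotone symmetric norm $f$. For $S\subseteq F$, write $v(S)=(d(j,S))_{j\in C}$. *Minimum-norm $k$-clustering* asks to minimize $f(v(S))$ subject to $|S|\le k$. Let $N$ be the input size.

Let $\mathrm{Top}_\ell(v)$ be the sum of the $\ell$ largest entries of $v$. An *ordered norm* is an explicitly given nonnegative combination of the $\mathrm{Top}_\ell$ norms. For these norms the problem is called *ordered $k$-median*.

### Previous results

- Chakrabarty and Swamy [CS19] gave a $(408+\varepsilon)$-approximation for general norms and a $(5+\varepsilon)$-approximation for ordered $k$-median. To our knowledge these are still the best polynomial-time ratios; see [PS26, DLP26].
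- Pulyassary and Swamy [PS26] used adaptive sampling to obtain ratio $35+\varepsilon$ with $\lceil35(k+\sqrt k)\rceil$ centers when $F=C$. Their algorithm takes $O(nk)$ time for each of polynomially many threshold vectors. For general $F$, the constant 35 becomes 45.
- Dai, Li and Peng [DLP26] obtain ratio $3+\varepsilon$, even with capacities, in time that is fixed-parameter tractable in $k$.

Ratios below 3 are known for $k$-median and for fixed $\ell_p$ norms [CGL+25, BGH+26]. We do not improve those special cases.

### New results

**Theorem 1.** Fix $\varepsilon>0$. For arbitrary $F$ and every monotone symmetric norm:

- **(a)** There is a deterministic polynomial-time $(7+\varepsilon)$-approximation with at most $k$ centers.
- **(b)** There is a randomized $(3+\varepsilon)$-approximation with at most $k$ centers, running in time $N^{O_\varepsilon(\log^2 n)}$. For ordered $k$-median, the same guarantee is attained in polynomial time.
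- **(c)** Ratio $3+\varepsilon$ is attainable in polynomial time with $k+O_\varepsilon(\log n)$ centers deterministically, and with $(1+\varepsilon)k$ centers using randomization.

For general $F$, the factor 3 in (b) and (c) is optimal under standard assumptions (Section 7). The exponents in these running times are large. We therefore also improve the main theorem of [PS26] at its own running time.

**Theorem 2.** Fix $\gamma,\varepsilon>0$. Let $\alpha=2$ if $C\subseteq F$, and $\alpha=3$ otherwise. An adaptive-sampling algorithm returns, with probability at least $1/2$, at most $\lceil(1+1/\gamma)k\rceil$ centers with ratio $\alpha(1+\gamma)+\varepsilon$. It takes $O((n+|F|)k)$ time for each of polynomially many threshold vectors.

For $F=C$, this gives ratio $4+\varepsilon$ with $2k$ centers, or ratio $2.06$ with $35k$ centers. This is the trade-off of Lin–Vitter filtering [LV92], obtained without solving a relaxation.

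Theorem 1 comes from a more general statement. A *budget* is a constraint $\sum_j g_j(d(j,S))\le1$, where each $g_j$ is convex, nondecreasing and efficiently computable, with $g_j(0)=0$.

**Theorem 3.** Suppose some set of at most $k$ facilities satisfies $L$ given budgets $(g_{aj})_{a\in[L],\,j\in C}$. Then we can find $S$ with
$$\sum_j g_{aj}\!\left(\frac{d(j,S)}{3+\varepsilon}\right)\le1\qquad\text{for all }a\in[L],$$
with either of the following guarantees:

- **(i)** $|S|\le k+O(L/\varepsilon^7)$, deterministically in polynomial time;
- **(ii)** $|S|\le k$, with high probability in time $N^{O(L^2/\varepsilon^8)}$.

The closest multi-budget result we know has factor $5+2\sqrt6$, for socially fair $\ell_p$ clustering [GSV22].

### Ideas and credit

Our rounding step opens a facility and closes nearby fractional facilities. It adapts the iterative rounding of Byrka et al. [BGH+26]. We enforce the budgets with a logarithmic barrier, and pay the barrier's second-order error with prices that fall as open facilities come closer.

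Part (ii) follows the general plan of [LS13, CGL+25]: either free enough centers to run (i), or exploit the structure that prevents this. Our implementation uses random marks and disjoint balls in the style of [HS86].

Threshold vectors come from [CS19, IS21]. Sampling for the largest violated index is the idea of [PS26].

## 2. From norms to budgets

Throughout, $\varepsilon\le1/10$ is rational. We prove guarantees with $O(\varepsilon)$ in place of $\varepsilon$, which suffices after rescaling. Let $O$ be an optimal solution and $o=v(O)$. The case $o=0$ is easy to detect and solve, so assume $o\ne0$. Write $v^\downarrow$ for $v$ sorted in nonincreasing order, and $x^+=\max(x,0)$.

We use three facts about nonnegative vectors. The first two are standard; see [CS19].

- **(N1)** $\mathrm{Top}_\ell(v)=\min_{t\ge0}\{\ell t+\sum_j(v_j-t)^+\}$, and the minimum is attained at $t=v^\downarrow_\ell$.
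- **(N2)** If $\mathrm{Top}_\ell(v)\le b\,\mathrm{Top}_\ell(u)$ for all $\ell$, then $f(v)\le b f(u)$.
- **(N3)** If $b\ge1$ and $v^\downarrow_{\lceil x\rceil}\le u^\downarrow_{\lceil x/b\rceil}$ for all real $x\in(0,n]$, then $f(v)\le bf(u)$.

For (N3), integrate over $(0,\ell]$ and apply (N2).

Let $\mathrm{POS}\subseteq[n]$ be generated from 1 by the map $\ell\mapsto\lceil(1+\varepsilon)\ell\rceil$. It has size $O(\varepsilon^{-1}\log n)$. Let $\mathrm{prev}(r)$ be its largest element that is at most $r$. Then $r<(1+\varepsilon)\mathrm{prev}(r)$.

**Lemma 4** (cf. [CS19, IS21]). We can list $|F|(n/\varepsilon)^{O(1/\varepsilon)}$ positive nonincreasing *threshold vectors* $u$, each with $u_r=u_{\mathrm{prev}(r)}$, such that one of them satisfies $o^\downarrow\le u$ and $f(u)\le(1+4\varepsilon)f(o)$.

*Proof.* Guess $o^\downarrow_1$ among the client–facility distances. Consider the grid of values $o^\downarrow_1(1+\varepsilon)^{-s}$ for $0\le s\le\lceil\log_{1+\varepsilon}(n/\varepsilon)\rceil$. List all nonincreasing maps from POS to this grid. There are $2^{O(\varepsilon^{-1}\log(n/\varepsilon))}$ of them.

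One of these maps rounds each $o^\downarrow_\ell$ up to the grid. For it,
$$o^\downarrow_r\le u_r\le(1+\varepsilon)o^\downarrow_{\mathrm{prev}(r)}+\varepsilon o^\downarrow_1/n.$$
By (N3) and the triangle inequality, $f(u)\le((1+\varepsilon)^2+\varepsilon)f(o)$. ∎

Our algorithms try all guesses and return the cheapest solution of permitted size. We may therefore assume that this $u$ is known.

Put $B_\ell=(1+\varepsilon)\mathrm{Top}_\ell(u)-\ell u_\ell>0$. By (N1),
$$\sum_j(o_j-u_\ell)^+\le\sum_r(u_r-u_\ell)^+\le B_\ell.$$

**General norms.** For each $\ell\in\mathrm{POS}$, use the budget with $g(x)=(x-u_\ell)^+/B_\ell$ for every client. The set $O$ satisfies these $L=O(\varepsilon^{-1}\log n)$ budgets.

Let $S$ be the output of Theorem 3, and let $v'=v(S)/(3+\varepsilon)$. By (N1), $\mathrm{Top}_\ell(v')\le(1+\varepsilon)\mathrm{Top}_\ell(u)$ for $\ell\in\mathrm{POS}$. Also $\mathrm{Top}_r(v')\le(1+\varepsilon)\mathrm{Top}_{\mathrm{prev}(r)}(v')$ for every $r$. Hence $f(v')\le(1+\varepsilon)^2f(u)$ by (N2).

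**Ordered norms.** For $f=\sum_\ell\omega_\ell\mathrm{Top}_\ell$, use the single budget
$$g(x)=\frac{\sum_\ell\omega_\ell(x-u_\ell)^+}{\sum_\ell\omega_\ell B_\ell}.$$
Again $O$ satisfies it, and (N1) gives $f(v')\le(1+\varepsilon)f(u)$.

Thus Theorem 3 implies Theorem 1(b) and the first half of Theorem 1(c).

## 3. Rounding with $O(L)$ extra centers

### 3.1 Demands

Let $\rho=3+\varepsilon$. Take radii $t_s=t_0(1+\varepsilon)^s$, where $t_0$ is a quarter of the smallest positive distance and the last radius is at least the diameter.

A *demand* $e=(j_e,t_e)$ is a pair of a client and a radius. Its *ball* is $F_e=\{i\in F:d(i,j_e)\le t_e\}$. Its weights are
$$w_a(j,t_s)=g_{aj}(t_s)-g_{aj}(t_{s-1}),\qquad t_{-1}:=0.$$

A set $S$ *misses* $e$ if $S\cap F_e=\emptyset$. The demand is *live* for $S$ if $d(j_e,S)>\rho t_e$, where $d(j,\emptyset)=\infty$. Let $A(S)$ be the set of live demands. A client's live demand of largest radius is its *top* demand. If $S\neq\emptyset$, every top demand satisfies $d(j_e,S)\le(1+\varepsilon)\rho t_e$.

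Telescoping gives three properties.

- **(D1)** The demands missed by $S$ have $w_a$-weight at most $\sum_jg_{aj}(d(j,S))$.
- **(D2)** If $S\ne\emptyset$, then $\sum_jg_{aj}\big(d(j,S)/((1+\varepsilon)\rho)\big)\le w_a(A(S))$.
- **(D3)** $\sum_{t\le t_e}w_a(j_e,t)\le\frac{1+\varepsilon}{\varepsilon}w_a(e)$.

Property (D3) uses the convexity bound $g(t/(1+\varepsilon))\le g(t)/(1+\varepsilon)$.

For $y\in[0,1]^F$, write $z_e=(1-y(F_e))^+$. Set
$$R=100/\varepsilon^3,\qquad K=R^2,\qquad c=\lceil3+KL\ln(6+1/\varepsilon)\rceil=O(L/\varepsilon^7).$$

**Proposition 5.** Suppose $S_0\subseteq F$, $y\in[0,1]^F$ and $b>0$ satisfy
$$\sum_{e\in A(S_0)}w_a(e)z_e\le b\qquad\text{for all }a.\tag{1}$$
Then in deterministic polynomial time we can find a nonempty $S\supseteq S_0$ with $|S|\le|S_0|+\|y\|_1+c$ and $w_a(A(S))\le(1+6\varepsilon)b$ for all $a$.

This implies Theorem 3(i). Take $S_0=\emptyset$ and $b=1$, and minimize $\|y\|_1$ subject to (1). This is a linear program, and its value is at most $k$ by (D1). Now apply Proposition 5 and (D2). The factor $1+6\varepsilon$ can be moved into the distances, since $g(x/\lambda)\le g(x)/\lambda$ for $\lambda\ge1$.

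We now prove Proposition 5. Scale the weights so that $b=1$.

### 3.2 The potential

The algorithm maintains a pair $(S,y)$. Initially $S$ is $S_0$ together with one arbitrary facility. In the rest of this section, $e$ ranges over currently live demands, and $e\ni i$ means $i\in F_e$.

Define the *price* of $e$ by
$$h_e=1+\varepsilon\sum_{i\in F_e}y_i\beta_{ei},\qquad
\beta_{ei}=\begin{cases}d(i,S)/t_e&\text{if $e$ is top},\\5&\text{otherwise.}\end{cases}$$
For a top demand, $2\le\beta_{ei}\le1+(1+\varepsilon)\rho\le4.5$. So prices never increase when $S$ grows or $y$ decreases. If $z_e>0$, then $h_e\le1+5\varepsilon\le1.5$.

Let $Z_a=\sum_ew_a(e)h_ez_e$, and define
$$\Phi=|S|+\|y\|_1-K\sum_{a=1}^L\ln(1+6\varepsilon-Z_a).$$
We set $\Phi=\infty$ if some $Z_a\ge1+6\varepsilon$. Initially every $Z_a\le1+5\varepsilon$.

Define the multipliers
$$\mu_a=\frac K{1+6\varepsilon-Z_a},\qquad\lambda_e=\sum_a\mu_aw_a(e).$$

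Suppose a move raises each $Z_a$ by at most $U^a-D^a$, where $U^a,D^a\ge0$. Put $U=\sum_a\mu_aU^a$ and $D=\sum_a\mu_aD^a$. If $U\le K/2$, then the logarithmic part of $\Phi$ rises by at most
$$U-D+(U^2+D^2)/K.\tag{2}$$
This follows from $-\ln(1-x)\le x+x^2$, which holds for all $x\le1/2$.

For a facility $i$, put
$$\sigma_i=\min_{e\ni i}z_e,\qquad\Lambda_i=\sum_{e\ni i}\lambda_eh_e,\qquad G_i=\sum_{e\ni i}\lambda_eh_ez_e.$$
If no live ball contains $i$, set $\sigma_i=1$. Note that $G_i\ge\sigma_i\Lambda_i$.

### 3.3 The moves

**Rounding up.** At the start and after each opening move, round $y$ up to multiples of $\xi=|F|^{-2}$. Wherever $z_e>0$ and $i\in F_e$,
$$\partial(h_ez_e)/\partial y_i=\varepsilon\beta_{ei}z_e-h_e\le0.$$
So each rounding raises $\Phi$ by at most $|F|\xi$.

**Trimming.** If $y_i>0$, $\sigma_i>0$ and $\Lambda_i<1+\varepsilon G_i$, decrease $y_i$ by $\xi$. For each $e\ni i$, the product $h_ez_e$ rises by at most
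$$\xi(h_e-2\varepsilon z_e)\le\xi h_e(1-\varepsilon z_e).$$
Thus (2) applies with $U=\xi(\Lambda_i-\varepsilon G_i)<\xi$ and $D=0$. Since $\|y\|_1$ falls by $\xi$, the potential rises by at most $\xi^2$.

**Opening.** We first define coefficients $\kappa_{pi}\in[0,1]$ for $p,i\in F$.

Fix $i$ and start with all $\kappa_{pi}=0$. Scan the demands $e\ni i$ by nondecreasing radius. At the turn of $e$, if $\sum_py_p\kappa_{pi}<1-z_e$, raise coefficients with $p\in F_e$ until equality holds. This is possible because $y(F_e)\ge1-z_e$. At the end,
$$\sum_py_p\kappa_{pi}=1-\sigma_i.\tag{3}$$
If $\kappa_{pi}>0$, its *witness* is the demand at whose turn it first became positive. The witness's ball contains both $p$ and $i$.

For $\theta\in[0,1]$, the move $\mathrm{Open}(p,\theta)$ adds $p$ to $S$ and replaces every $y_i$ by $y_i(1-\theta\kappa_{pi})$.

Say that $e$ *survives* $p$ if it is live for $S\cup\{p\}$. This implies $p\notin F_e$.

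Suppose $e$ survives $p$, $i\in F_e$, and $\kappa_{pi}>0$ with witness $e'$. Then $e'$ was scanned after $e$, since otherwise $d(j_e,p)\le t_e+2t_{e'}\le3t_e$. After the turn of $e$, the sum in (3) was already at least $1-z_e$. Therefore
$$z_e>0\qquad\text{and}\qquad y(F_{e'})>y(F_e).\tag{4}$$
For the same reason, every $i\in F_e$ satisfies
$$\sum_{p:\ e\text{ survives }p}y_p\kappa_{pi}\le z_e-\sigma_i.\tag{5}$$

### 3.4 Falling prices pay for a fixed fraction of the losses

If $e$ survives $p$, let $\Delta_{pe}=\sum_{i\in F_e}y_i\kappa_{pi}$, and let $h_e^p$ be the price of $e$ in the state $(S\cup\{p\},y)$. Define the *loss*
$$\bar U_p=\sum_{e\text{ survives }p}\lambda_eh_e\Delta_{pe}$$
and the *credit*
$$\pi_{pe}=\begin{cases}(h_e-h^p_e)(z_e+\Delta_{pe})&\text{if $e$ survives $p$},\\h_ez_e&\text{if $e$ does not survive $p$ and }p\notin F_e,\\0&\text{if }p\in F_e.\end{cases}$$

**Lemma 6.** $\displaystyle\sum_py_p\bar U_p\le\frac{12}{\varepsilon^3}\sum_py_p\sum_e\lambda_e\pi_{pe}.$

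*Proof.* Let $T_e$ be the set of $p$ such that $e$ is a top demand for $S\cup\{p\}$.

Fix $p$ and a client. The client's balls are nested, so $\Delta_{pe}$ is largest for its largest surviving demand. By (4), $h_e\le1.5$ whenever $\Delta_{pe}>0$. Hence (D3) gives
$$\sum_py_p\bar U_p\le\frac2\varepsilon\sum_e\lambda_e\sum_{p\in T_e}y_p\Delta_{pe}.$$
It therefore suffices to prove, for each $e$, that
$$\sum_{p\in T_e}y_p\Delta_{pe}\le\frac6{\varepsilon^2}\,\Pi,\qquad\text{where }\Pi=\sum_py_p\pi_{pe}.\tag{6}$$

If $z_e=0$, the left side vanishes by (4). Otherwise write $z=z_e$ and $q=y(F_e)=1-z$. Since $\Delta_{pe}\le q$,
$$q(z+\Delta_{pe})\ge\Delta_{pe}.\tag{7}$$

*Case 1: $e$ is not currently top.* For $p\in T_e$, every $\beta_{ei}$ falls from 5 to at most 4.5. So $h_e-h_e^p\ge\varepsilon q/2$. By (7), $\pi_{pe}\ge\varepsilon\Delta_{pe}/2$, which proves (6).

*Case 2: $e$ is currently top.* Call two facilities *adjacent* if some live ball contains both. Let $X_p$ be the $y$-mass of the facilities in $F_e$ adjacent to $p$. For $p\in T_e$ we have $X_p\ge\Delta_{pe}$.

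If $i$ and $p$ are adjacent through the demand $e'$, then
$$d(i,S)>(2+\varepsilon)t_{e'}\ge(1+\varepsilon/2)\,d(i,p).$$
If moreover $i\in F_e$ and $e$ survives $p$, then $d(i,p)>2t_e$. Opening $p$ then lowers $\beta_{ei}$ by at least $\varepsilon$. Consequently
$$\pi_{pe}\ge\varepsilon^2X_p(z+\Delta_{pe})\quad(p\in T_e),\qquad\pi_{pe}\ge\varepsilon^2X_pz\quad(p\notin F_e).\tag{8}$$
When $e$ does not survive $p$, the second inequality holds because $\pi_{pe}\ge z$.

Call $p\in T_e$ *thin* if $q>1/2$ and $X_p<q/2$.

If $p\in T_e$ is not thin, then $X_p(z+\Delta_{pe})\ge\Delta_{pe}/2$. When $q\le1/2$, this holds because $z\ge1/2$. When $X_p\ge q/2$, it follows from (7). By (8), these $p$ contribute at most $2\Pi/\varepsilon^2$ to the left side of (6).

Let $I$ be the set of $i\in F_e$ with $\kappa_{pi}>0$ for some thin $p$. By (5), the thin $p$ contribute at most $z\,y(I)$.

Take $i\in I$, a corresponding thin $p$, and the witness $e'$ of $\kappa_{pi}$. Every facility in $F_{e'}\cap F_e$ is adjacent to $p$, so $y(F_{e'}\cap F_e)<q/2$. By (4), $y(F_{e'}\setminus F_e)>q/2>1/4$. All these facilities are adjacent to $i$.

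Summing over $i\in I$ gives $\sum_{p\notin F_e}y_pX_p\ge y(I)/4$. By (8), $z\,y(I)\le4\Pi/\varepsilon^2$. Adding the two contributions proves (6). ∎

### 3.5 A good move always exists

**Lemma 7.** If $y\ne0$ and no trim applies, we can find in polynomial time a move $\mathrm{Open}(p,\theta)$ with $p\notin S$ that does not increase $\Phi$.

*Proof.* We consider only $p$ with $y_p>0$. Each such $p$ lies in a live ball, since otherwise it could be trimmed. In particular $p\notin S$.

Let $D_p$ be the decrease in $\sum_e\lambda_eh_ez_e$ caused by adding $p$ to $S$, with $y$ and $\lambda$ held fixed. No demand $e\ni p$ survives, so $D_p=G_p+H_p$ with $H_p\ge0$. Put
$$V_p=\sum_iy_i\kappa_{pi},\qquad U_p=\sum_{e\text{ survives }p}\lambda_eh^p_e\Delta_{pe}\le\bar U_p.$$
By the definition of the credits,
$$\sum_e\lambda_e\pi_{pe}=H_p+\bar U_p-U_p.\tag{9}$$

After $\mathrm{Open}(p,\theta)$, the product $h_ez_e$ of a surviving demand is at most $h_e^p(z_e+\theta\Delta_{pe})$. By (2), if $\theta U_p\le K/2$, the move raises $\Phi$ by at most
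$$E_p(\theta)=1-\theta V_p+\theta U_p-D_p+(\theta^2U_p^2+D_p^2)/K.$$

Suppose some $D_p\ge2$. Take $\theta=0$, and apply (2) with the decreases $D^a$ scaled down so that $D=2$. The change in $\Phi$ is at most $1-2+4/K<0$, and we are done.

So assume every $D_p<2$. Then $G_p<2$ and $D_p^2\le G_p^2+4H_p$. Choose $\theta_p=\min\{1,R/U_p\}$, with $\theta_p=1$ if $U_p=0$. Then $\theta_pU_p\le R$ and $1/\theta_p\le1+U_p/R$. Since $-D_p+D_p^2/K\le0$, we obtain
$$\begin{aligned}\frac{E_p(\theta_p)}{\theta_p}&\le1-V_p+\Big(1+\frac2R\Big)U_p-D_p+\frac{D_p^2}K\\&\le1-V_p+\Big(1+\frac2R\Big)\bar U_p-\frac12\sum_e\lambda_e\pi_{pe}-G_p+\frac{G_p^2}K,\end{aligned}$$
where the second line uses (9).

Multiply by $y_p$ and sum over $p$, using the following three bounds.

- By (3), $\sum_py_p(1-V_p)=\sum_iy_i\sigma_i$.
- By Lemma 6, half the total credit is at least $(4/R)\sum_py_p\bar U_p$.
- By (5), $\sum_py_p\bar U_p\le\sum_iy_i(G_i-\sigma_i\Lambda_i)$.

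The result is
$$\sum_py_p\frac{E_p(\theta_p)}{\theta_p}\le\sum_iy_i\left[\frac{G_i^2}K-\sigma_i(\Lambda_i-1)-\frac2R(G_i-\sigma_i\Lambda_i)\right].$$

Fix $i$ with $y_i>0$. Both subtracted terms in its bracket are nonnegative, the first because no trim applies.

If $\sigma_i\Lambda_i\le G_i/2$, the last term is at least $G_i/R\ge G_i^2/K$. Otherwise $\sigma_i>0$, so $\Lambda_i\ge1+\varepsilon G_i$, and
$$\sigma_i(\Lambda_i-1)=\sigma_i\Lambda_i\Big(1-\frac1{\Lambda_i}\Big)\ge\frac{G_i}2\cdot\frac{\varepsilon G_i}{1+2\varepsilon}\ge\frac{G_i^2}K.$$
Every bracket is therefore nonpositive. Hence some $E_p(\theta_p)\le0$, and we find it by evaluating all of them. ∎

**Proof of Proposition 5.** Trim whenever possible, and otherwise apply Lemma 7, until $y=0$.

After the initial rounding, no coordinate of $y$ increases from one step to the next. So there are at most $|F|/\xi$ trims. There are also at most $|F|-1$ openings. Since $y$ stays on a fixed grid, all numbers have polynomial length.

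The trims raise $\Phi$ by at most 1 in total, and so do the roundings. In particular $\Phi$ stays finite. At the end $h_e=z_e=1$ for every live demand, so $w_a(A(S))=Z_a<1+6\varepsilon$.

Let $y^0$ be the input vector. Comparing the final and initial potentials gives
$$|S|-KL\ln(1+6\varepsilon)\le|S_0|+1+\|y^0\|_1+KL\ln(1/\varepsilon)+2.$$
This is the required bound on $|S|$. ∎

## 4. Removing the extra centers without loss

We prove Theorem 3(ii). Let $O$ be a set of at most $k$ facilities satisfying the budgets. Put
$$w(e)=\sum_aw_a(e),\qquad\delta=\frac{\varepsilon}{3c+L},\qquad\tau=\frac{\ln(2k)}\delta.$$

*Mark* each demand independently with probability $1-\exp(-\tau w(e))$. Let $\mathcal E$ be the event that $O$ misses no marked demand. By (D1), $\Pr[\mathcal E]\ge\exp(-\tau L)$.

### 4.1 The scan

Scan all demands by nondecreasing radius. Maintain a set $P$ of *pinned* facilities and a family $\mathcal B$ of disjoint balls, called *bundles*. Treat each demand $e$ as follows.

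1. If $d(j_e,P)\le3t_e$, or $F_e$ meets an existing bundle, declare $e$ *covered*.
2. Otherwise, if $e$ is unmarked, declare it *pending*. It keeps this label permanently.
3. Otherwise, either pin one facility of $F_e$, or make $F_e$ a bundle. A new bundle *owns* every pending, not yet owned demand whose ball it meets. Abort if $F_e=\emptyset$.

Stop early once $c$ pins have been made. In that case, also declare covered those unscanned demands that satisfy the condition in step 1.

If a set contains $P$ and one facility from each bundle, then it is within $3t_e$ of $j_e$ for every covered demand $e$. So no covered demand is live for it.

Given the marks, a scan is determined by at most $c$ pairs (demand, pinned facility). The algorithm tries all $(N/\varepsilon)^{O(c)}$ possibilities.

### 4.2 The ideal scan

Condition on $\mathcal E$. We analyze one particular scan, with ties broken by a fixed rule. It keeps a set $O'\subseteq O$ of unused centers, initially $O$. The invariant is that every unscanned demand whose ball meets $O\setminus O'$ satisfies the condition in step 1.

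When step 3 is reached for $e$, choose $p\in F_e\cap O$. This center exists by $\mathcal E$, and lies in $O'$ by the invariant.

- Suppose some pending $e'$ has $F_{e'}\cap F_e\ne\emptyset$, and $F_{e'}$ contains a center $p'\in O'\setminus\{p\}$. Pin a facility in $F_{e'}\cap F_e$. Remove $p$ and $p'$ from $O'$, and call them *sacrificed*. Both are within $2t_e$ of the pin, so the invariant holds.
- Otherwise, make $B=F_e$ a bundle, set $p_B=p$, and remove $p$ from $O'$. The invariant again holds.

If the scan ends with fewer than $c$ pins, sacrifice and remove a further $\min\{c,|O'|\}$ centers of $O'$.

At most $3c$ centers are sacrificed in total. Each bundle uses one center of $O$ and each pin uses two. Hence $|P|+|\mathcal B|\le k$, and
$$O'=\emptyset\qquad\text{or}\qquad|P|+|\mathcal B|+|O'|\le k-c.\tag{10}$$

Call a facility *light* if the pending demands whose balls contain it have total $w$-weight at most $\delta$.

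**Lemma 8.** Conditioned on $\mathcal E$, all centers of $O$ are light with probability at least $1/2$.

*Proof.* Fix $p\in O$. Call a scanned demand a *trial* if its ball contains $p$ and it is not covered. Whether a demand is a trial is decided before its mark is examined. Conditioning on $\mathcal E$ does not affect that mark.

A marked trial is the last trial. Indeed, it creates either a bundle containing $p$ or a pin within $2t_e$ of $p$.

Let $W$ be the total weight of the trials so far. Consider the process that equals $\exp(\tau W)$ until a trial is marked, and equals 0 afterwards. It is a nonnegative martingale starting at 1. If $p$ is not light, this process exceeds $\exp(\tau\delta)=2k$. By the maximal inequality, that has probability at most $1/(2k)$. A union bound over $O$ finishes the proof. ∎

Assume from now on that all centers of $O$ are light. Call a demand *lost* if $O$ misses it, or if it is pending and its ball contains a sacrificed center. For each $a$, the lost demands have $w_a$-weight at most $1+3c\delta$.

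**Lemma 9.** Let $e$ be neither covered nor lost. If $e$ is owned by $B$, then $p_B\in F_e$. If $e$ is unowned, then $F_e\cap O'\ne\emptyset$.

*Proof.* Choose $p\in F_e\cap O$. If $e$ was not scanned, then it is unowned and no further sacrifices were made after the scan. The invariant gives $p\in O'$.

Otherwise $e$ is pending and $p$ is not sacrificed. So either $p\in O'$, or $p=p_{B'}$ for a bundle $B'$ meeting $F_e$. Since $e$ is pending, every bundle meeting $F_e$ was created after the turn of $e$, and the first such bundle owns $e$.

If $e$ is unowned, it follows that $p\in O'$. If $B$ owns $e$, then $p$ was still unused just before $B$ was created. The ideal scan made no pin at that step, so $p=p_B$. ∎

### 4.3 Choosing facilities in the bundles

Let $b_a$ be the $w_a$-weight of the demands that are both owned and lost. Guess multiples $\hat b_a$ of $\varepsilon$ with $b_a\le\hat b_a\le b_a+\varepsilon$. There are $O(1/\varepsilon)^L$ choices.

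Take a variable $x_i\ge0$ for each light facility in a bundle, and impose
$$x(B)=1\quad(B\in\mathcal B),\qquad\sum_{B\in\mathcal B}\ \sum_{e\text{ owned by }B}w_a(e)\big(1-x(B\cap F_e)\big)\le\hat b_a\quad(a\in[L]).$$
By Lemma 9, the indicator vector of the centers $p_B$ is feasible. A vertex of this polytope has at most $|\mathcal B|+L$ nonzero coordinates, so it is fractional on at most $L$ bundles.

Compute a vertex. Let $S_0$ consist of $P$ and one facility from the vertex's support in each bundle. By lightness, rounding one fractional bundle raises the left side of each of the last $L$ constraints by at most $\delta$. So the owned demands that are live for $S_0$ have $w_a$-weight at most $b_a+\varepsilon+L\delta$.

By Lemma 9, every unowned demand that is live for $S_0$ and missed by $O'$ is lost. Such demands have weight at most $1+3c\delta-b_a$. Adding the two bounds gives
$$w_a\big(\{e\in A(S_0):F_e\cap O'=\emptyset\}\big)\le1+2\varepsilon.\tag{11}$$

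If $O'=\emptyset$, output $S_0$, adding an arbitrary facility if it is empty.

Otherwise, (11) says that the indicator vector of $O'$ satisfies (1) with $b=1+2\varepsilon$. Minimize $\|y\|_1$ subject to (1), and apply Proposition 5. By (10), the result has at most $|S_0|+|O'|+c\le k$ centers. The algorithm tries both alternatives.

In either case the live weights are at most $1+O(\varepsilon)$. So (D2) and convexity give the required guarantee, which the algorithm can check.

One marking succeeds with probability at least $\frac12(2k)^{-L/\delta}$, and $L/\delta=O(L^2/\varepsilon^8)$. Independent repetition proves Theorem 3(ii). ∎

## 5. Removing logarithmically many centers in polynomial time

**Proposition 10.** Given $S\subseteq F$ with $|S|=k+r$, we can deterministically find $S'$ with $|S'|\le k$ and
$$f(v(S'))\le(1+O(\varepsilon))\big(2f(v(S))+f(o)\big),$$
in time $2^{O(r/\varepsilon^2)}(N/\varepsilon)^{O(1/\varepsilon)}$.

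Apply this to the $(3+\varepsilon)$-approximation with $r=O_\varepsilon(\log n)$ extra centers. This proves Theorem 1(a).

*Proof.* Assign each client $j$ to a nearest center $x(j)\in S$, and let $n_x$ be the number of clients assigned to $x$. Discard centers with $n_x=0$, decreasing $r$ accordingly. We may assume that still $r\ge1$.

**Plans.** A *plan* is a family of disjoint nonempty groups $Q_p\subseteq S$, indexed by distinct facilities $p$, with $\sum_p(|Q_p|-1)\ge r$. Replacing each $Q_p$ by $p$ leaves at most $k$ centers.

The plan's *displacement vector* $D$ has $D_j=d(x(j),p)$ if $x(j)\in Q_p$, and $D_j=0$ if $x(j)$ is in no group. The new solution costs at most $f(v(S))+f(D)$.

Map each $x\in S$ to its nearest center in $O$. This map has at most $k$ nonempty fibers. So we can choose subsets of distinct fibers, each of size at least two, with $\sum_p(|Q_p|-1)=r$. This *reference plan* moves at most $2r$ centers. Its displacement vector $D^*$ is nonzero and satisfies
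$$D^*_j\le d(x(j),O)\le d(j,S)+o_j.$$
It therefore suffices to find a plan with $f(D)\le(1+O(\varepsilon))f(D^*)$.

**Distance classes.** Guess $\theta_1=\|D^*\|_\infty$. Put $\theta_s=\theta_1(1+\varepsilon)^{1-s}$ for $s\le m$, where $m=O(\varepsilon^{-1}\log(n/\varepsilon))$ is chosen so that $\theta_m\le\varepsilon\theta_1/n$.

Allow $x$ to move to $p$ only if $d(x,p)\le\theta_1$. The move has *class* $s$ if $\theta_s$ is the smallest of these values that is at least $d(x,p)$. Let $\hat D$ be the displacement vector with each move length rounded up in this way. Then $f(\hat D^*)\le(1+2\varepsilon)f(D^*)$.

In the reference plan, let $r_s$ be the number of class-$s$ moves, and let $W_s$ be the number of clients they involve. Let $M_s$ be the least power of two that is at least $W_1+\dots+W_s$.

Guess the sequences $(r_s)$ and $(M_s)$. The first has sum at most $2r$ and the second is monotone, so there are $2^{O(r+m)}$ choices. Forbid the classes with $r_s=0$.

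**Tokens.** Put $\nu_s=\varepsilon^2M_s/r_s$. Charge a class-$s$ move of $x$ exactly $\lceil n_x/\nu_s\rceil$ tokens of class $s$.

The reference plan uses at most $W_s/\nu_s+r_s\le r_s(1+\varepsilon^{-2})$ tokens of class $s$. Its total is at most $T=2r(1+\varepsilon^{-2})$.

Consider any plan with the same vector of token counts. Its class-$s$ moves involve at most $W_s+\varepsilon^2M_s$ clients. Hence, for every $t\ge0$,
$$\sum_j(\hat D_j-t)^+\le\sum_s\Big(W_s+2\varepsilon^2\sum_{s'\le s}W_{s'}\Big)(\theta_s-t)^+\le(1+3\varepsilon)\sum_j(\hat D^*_j-t)^+.$$
The last step uses $\sum_{s\ge s'}(\theta_s-t)^+\le\frac{1+\varepsilon}\varepsilon(\theta_{s'}-t)^+$. By (N1) and (N2), such a plan has $f(D)\le(1+3\varepsilon)f(\hat D^*)$.

**Finding such a plan.** We use color-coding [AYZ95]: in time $2^{O(r)}\mathrm{poly}(N)$ one can list colorings of $S$ with $2r$ colors such that every set of at most $2r$ centers receives distinct colors under one of them.

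For each coloring, run a dynamic program over the pairs $(p,x)\in F\times S$ in lexicographic order. At each pair, decide whether to put $x$ in $Q_p$. Each color may be used only once, which keeps the groups disjoint. A state records:

- the set of colors used;
- the token vector, whose sum is at most $T$;
- the number of nonempty groups;
- whether the current group $Q_p$ is nonempty.

There are $2^{O(T+m)}$ states at each step, and the available transitions depend only on the state. Keep one partial plan for each reachable state.

For a suitable coloring, the final state of the reference plan is reachable. The plan stored there has the same token vector. It also has the same value of $\sum_p(|Q_p|-1)$, namely the number of colors used minus the number of groups. Evaluating all stored plans and returning the best completes the proof. ∎

## 6. Adaptive sampling

We prove Theorem 2. Let $u$ be the vector from Lemma 4. Call an index $\ell$ *violated* if more than $(1+\gamma)(\ell-1)$ clients have $d(j,S)>\alpha u_\ell$.

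Start with $S=\emptyset$. While some index in POS is violated:

1. Take the largest violated $\ell\in\mathrm{POS}$.
2. Sample $j$ uniformly from the clients with $d(j,S)>\alpha u_\ell$.
3. Open the facility nearest to $j$.

**Number of centers.** Call a sample *good* if $o_j\le u_\ell$. At most $\ell-1$ clients have $o_j>u_\ell$. So, whatever the history, each sample is good with probability at least $\eta=\gamma/(1+\gamma)$.

The set of violated indices only shrinks, so the thresholds used never decrease. Suppose two good samples $j$ and later $j'$, with thresholds $t\le t'$, have the same nearest center in $O$. The facility opened for $j$ is within $(\alpha-2)t$ of $j$. Therefore, when $j'$ was sampled,
$$d(j',S)\le t'+t+(\alpha-2)t\le\alpha t',$$
a contradiction.

Thus there can be at most $k$ good samples. After $k$ of them the loop must stop, since otherwise another good sample would be possible.

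A binomial variable is at least the floor of its mean with probability at least $1/2$. So the loop stops within $\lceil k/\eta\rceil$ iterations with probability at least $1/2$. We abort longer runs.

**Cost.** If $\ell$ is violated, so is $\mathrm{prev}(\ell)$. At termination, therefore, no index in $[n]$ is violated.

For $x\in(0,n]$, let $\ell=\lceil x/(1+\gamma)\rceil$. Then $(1+\gamma)(\ell-1)<x$, so $v(S)^\downarrow_{\lceil x\rceil}\le\alpha u_\ell$. By (N3), $f(v(S))\le\alpha(1+\gamma)f(u)$.

**Time.** Testing the indices in POS requires order statistics at geometrically spaced ranks. Nested linear-time selection finds them all in $O(n/\varepsilon)$ time. The rest of an iteration takes $O(n+|F|)$ time. This proves Theorem 2. ∎

**Completing Theorem 1(c).** Let $c=O_\varepsilon(\log n)$ bound the number of extra centers in the deterministic algorithm. If $c\le\varepsilon k$, use that algorithm.

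Otherwise $k=O_\varepsilon(\log n)$. Run the sampler with $\gamma=\varepsilon$. It stops within $k$ iterations with probability at least $\eta^k=n^{-O_\varepsilon(1)}$, so polynomially many repetitions suffice. ∎

## 7. Optimality and remaining gaps

The lower bounds are the classical ones for the ordered norm $\mathrm{Top}_1$; compare [HS86].

Encode a set-cover instance by taking sets as facilities and elements as clients. Incident pairs have distance 1, other client–facility pairs have distance 3, and all remaining distinct pairs have distance 2. A solution of cost below 3 is a cover.

Set cover is NP-hard to approximate within any constant [RS97]. So ratio $3-\varepsilon$ is NP-hard even with $O(k)$ centers. For $F=C$, dominating set with distances 1 and 2 gives the same statement for ratio $2-\varepsilon$.

Thus, unless NP has randomized quasi-polynomial-time algorithms, the factor 3 in Theorem 1(b) and (c) is optimal for general $F$. The limiting factor $\alpha$ in Theorem 2 is optimal in both settings.

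Two gaps remain. For general norms with at most $k$ centers, we reach $3+\varepsilon$ only in quasi-polynomial time. For $F=C$ with at most $k$ centers, the known lower bound is 2 rather than 3.
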